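# K-theoretic flagged Weyl modules and Lascoux positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schubert and key polynomials are the characters of flagged Weyl modules. We construct a K-theoretic analogue of these modules, as explicit spaces of differential forms, and prove that their characters are the Grothendieck and Lascoux polynomials. The new module is the full space of syzygies of the classical one: for every northwest diagram, the ideal generated by the flagged Weyl module has a linear resolution, and our forms give that resolution. We also prove both Lascoux positivity conjectures of Setiabrata and St. Dizier by a cancellation-free rule, and we extend the Grothendieck-to-Lascoux expansion to all %-avoiding diagrams.

## 1. Introduction

### 1.1. Notation

We work over $\mathbb C$. Let $\beta$ be an indeterminate, let $\partial_i$ be the divided difference operator, and put
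$$\pi_i f=\partial_i(x_if),\qquad \bar\pi_i f=\partial_i\big(x_i(1+\beta x_{i+1})f\big),\qquad \omega_k=x_1\cdots x_k .$$
The $\bar\pi_i$ are idempotent, satisfy the braid relations, fix $1$, and commute with multiplication by $s_i$-invariant polynomials. The *Lascoux polynomials* $\mathfrak L_\alpha$, $\alpha\in\mathbb N^n$, are determined by $\mathfrak L_\lambda=x^\lambda$ for weakly decreasing $\lambda$ and
$$\bar\pi_i\mathfrak L_\alpha=\begin{cases}\mathfrak L_{s_i\alpha}&\alpha_i>\alpha_{i+1},\\ \mathfrak L_\alpha&\alpha_i\le\alpha_{i+1}.\end{cases}\tag{1}$$
We write $\mathfrak G_w$ for the $\beta$-Grothendieck polynomial. Setting $\beta=0$ gives key and Schubert polynomials. Setting $\beta=-1$ gives the conventions of [SS]. This loses no information, since everything is homogeneous when $\deg\beta=-1$.

A *diagram* $D\subseteq[n]\times[m]$ has columns $D_1,\dots,D_m\subseteq[n]$. Consider boxes $(i,j'),(i',j)\in D$ with $i<i'$ and $j<j'$. The diagram is *northwest* if this always forces $(i,j)\in D$. It is *%-avoiding* if this always forces $(i,j)\in D$ or $(i',j')\in D$. Rothe diagrams $D(w)$ and skyline diagrams $D(\alpha)=\{(i,j):j\le\alpha_i\}$ are northwest.

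For %-avoiding $D$, the *orthodontia polynomial* $\mathscr G_D$ is defined by $\mathscr G_\emptyset=1$ and two rules.

- **(O1)** If $D$ has a column $[k]$ with $k\ge1$, then $\mathscr G_D=\omega_k\mathscr G_{D'}$, where $D'$ has that column emptied.
- **(O2)** Otherwise, take the least $i$ such that the first nonempty column contains $i+1$ but not $i$. Then $\mathscr G_D=\bar\pi_i\mathscr G_{s_iD}$, where $s_i$ swaps rows $i$ and $i+1$.

This recursion terminates [RS]. At $\beta=-1$ it gives the polynomial $\mathscr G_D(\mathbf x;\mathbf 0)$ of [SS]. We use the theorem that $\mathscr G_{D(w)}=\mathfrak G_w$ [MSS, Theorem 1.1], [SS, Theorem 1.1].

### 1.2. The modules

Let $\mathfrak b$ be the space of upper triangular $n\times n$ matrices $Y=(y_{ab})$, and let $B\subset\mathfrak b$ be the group of invertible ones. Let $R=\mathbb C[\mathfrak b]$, and let $\Omega$ be the algebra of polynomial differential forms on $\mathfrak b$. Left multiplication gives an action of $B$ on $R$ and $\Omega$.

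Take $C=\{c_1<\dots<c_k\}\subseteq[n]$, elements $b_1,\dots,b_r\in C$ (repetitions allowed), and $A=\{a_1<\dots<a_{k+r}\}\subseteq[n]$. Define the $r$-form
$$\Delta_A(C;b_1,\dots,b_r)=\sum_{\tau\in S_{k+r}}\operatorname{sgn}(\tau)\,y_{a_{\tau(1)}c_1}\cdots y_{a_{\tau(k)}c_k}\;dy_{a_{\tau(k+1)}b_1}\wedge\dots\wedge dy_{a_{\tau(k+r)}b_r}.$$
It is symmetric in $b_1,\dots,b_r$. For $r=0$ it is an ordinary minor. Let $\mathcal K_C$ be the span of these forms over all $r$, $b_i$ and $A$, with $\mathcal K_\emptyset=\mathbb C$.

**Definition.** The *K-theoretic flagged Weyl module* of $D$ is the span of products
$$\mathcal K_D=\mathcal K_{D_1}\wedge\dots\wedge\mathcal K_{D_m}\subset\Omega .$$

It is a finite-dimensional $B$-module, graded by form degree: $\mathcal K_D=\bigoplus_r\mathcal K_D^r$. The part $\mathcal K_D^0$ is the classical flagged Weyl module $\mathcal M_D$. Give $y_{ab}$ weight $x_a$ and $dy_{ab}$ weight $\beta x_a$, and let $\operatorname{ch}$ denote the resulting (dual) character. For example, $\mathcal K_{\{2\}}$ has basis
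$$y_{12},\qquad y_{22},\qquad y_{12}\,dy_{22}-y_{22}\,dy_{12},$$
so its character is $x_1+x_2+\beta x_1x_2=\mathfrak G_{132}$.

Let $I_D\subseteq R$ be the ideal generated by $\mathcal M_D$. It is the product over $j$ of the ideals of maximal minors of the columns of $Y$ indexed by $D_j$. Let $\iota_{ab}$ denote contraction with $\partial/\partial y_{ab}$.

**Theorem A.** *Let $D$ be a northwest diagram.*

1. *$\operatorname{ch}\mathcal K_D=\mathscr G_D$. Moreover, for every permutation $w$ and every composition $\alpha$,*
$$\operatorname{ch}\mathcal K_{D(w)}=\mathfrak G_w,\qquad \operatorname{ch}\mathcal K_{D(\alpha)}=\mathfrak L_\alpha .$$
2. *With the differential $\theta\otimes f\mapsto\sum_{a\le b}\iota_{ab}\theta\otimes y_{ab}f$, the complex*
$$\cdots\to\mathcal K_D^2\otimes R\to\mathcal K_D^1\otimes R\to\mathcal K_D^0\otimes R\to I_D\to0$$
*is the minimal free resolution of $I_D$. Thus $I_D$ has a linear resolution, and $\operatorname{Tor}^R_r(I_D,\mathbb C)\cong\mathcal K_D^r$ as $B$-modules.*

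In particular, the coefficients of $\mathfrak G_w$ are the multigraded Betti numbers of the ideal generated by $\mathcal M_{D(w)}$.

### 1.3. Positivity

Call a polynomial *Lascoux positive* if it lies in the $\mathbb N[\beta]$-span of the $\mathfrak L_\alpha$. Put $\varphi_k=\omega_k\prod_{j>k}(1+\beta x_j)$.

**Theorem B.** *For all $\alpha\in\mathbb N^n$ and $0\le k\le n$, both $\varphi_k\mathfrak L_\alpha$ and $\omega_k\mathfrak L_\alpha$ are Lascoux positive.*

Theorem 6.2 gives the expansions explicitly.

**Corollary C.**

1. *Conjectures 1.4 and 1.5 of [SS] hold. In particular, for every $w\in S_n$, the reversed double Schubert polynomial $x_1^n\cdots x_n^n\,\mathfrak S_w(x_n^{-1},\dots,x_1^{-1};1,\dots,1)$ is a graded nonnegative sum of Lascoux polynomials.*
2. *$x^\lambda\mathfrak L_\alpha$ is Lascoux positive for every partition $\lambda$ with at most $n$ parts.*
3. *$\mathscr G_D$ is Lascoux positive for every %-avoiding diagram $D$.*

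### 1.4. Previous results

**Modules.** The case $\beta=0$ of Theorem A(1) is due to Kraśkiewicz and Pragacz [KP] for Rothe diagrams, and to Magyar [M1, M2] in general. Setiabrata and St. Dizier note that no K-theoretic analogue of $\mathcal M_D$ is known [SS]. Pechenik and Scrimshaw [PS] point out the lack of a representation-theoretic interpretation of Lascoux polynomials. Related structures include:

- crystals on set-valued tableaux [MPS, Y];
- the Alexander duals of subword complexes [KM], which are monomial ideals with Betti polynomial $\mathfrak G_w$ and carry a torus action;
- the volume-polynomial realizations of Nguyen-Dang and Wang [NW], which prove Lorentzian and support properties.

None of these constructs $B$-modules extending $\mathcal M_D$.

**Resolutions.** Linear resolutions for products of ideals of maximal minors were proved by Berget, Bruns and Conca [BBC], and more generally by Bruns and Conca [BC]. Over $\mathbb C$, Corollary 5.1 contains both linearity statements and also computes the Betti numbers.

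**Positivity.** The statement about double Schubert polynomials in Corollary C(1) was known for vexillary $w$ [SS]. Positivity of $\varphi_0\mathfrak L_\alpha$ follows from Orelowitz and Yu [OY]. Corollary C(2) at $\beta=0$ follows from the filtration theorems of Polo and Mathieu [P, Ma]. Corollary C(3) was known at $\beta=0$ by Reiner and Shimozono [RS], and for Rothe diagrams by Shimozono and Yu [SY]. Such positivity is special to the multipliers involved: general products of key polynomials are not even Demazure atom positive [H].

**Scope.** The module $\mathcal K_D$ is defined for every diagram, but we prove Theorem A only for northwest diagrams. We leave open whether it holds for all %-avoiding diagrams, and whether it has a version with two sets of variables.

The proof of Theorem A uses Bott–Samelson varieties, following Magyar, and the Kempf–Lascoux–Weyman technique [W]. Its main new ingredient is Theorem 3.2. The proof of Theorem B in Section 6 is elementary and can be read independently.

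## 2. A Bott–Samelson variety for a northwest diagram

Let $\prec$ be a total order on $[n]$. For $0\le a\le p\le n$, let $C^p_a$ be the set of the $a$ first elements of $[p]$ under $\prec$. Call these sets *admissible*.

**Lemma 2.1.** *If $D$ is northwest, there is an order $\prec$ for which all columns of $D$ are admissible. If, for a given $i$, every column containing $i$ contains $i+1$, then we may take $i+1\prec i$.*

*Proof.* Let $\nu(b)$ be the least $j$ with $b\notin D_j$ and $b<\max D_j$, or $\infty$ if there is none. Here $\max\emptyset=0$. By the northwest condition, $b\notin D_j$ for all $j\ge\nu(b)$. Hence
$$D_j=\{b\le\max D_j:\nu(b)>j\}.$$
Order $[n]$ by decreasing $\nu$, breaking ties arbitrarily. The additional hypothesis gives $\nu(i)\le\nu(i+1)$, which proves the last claim. ∎

Fix an order $\prec$. Let $k_p$ be the position of $p$ in $([p],\prec)$, and put $h_p=p-k_p$ and $d=\sum_p h_p$. Let $(i_1,\dots,i_d)$ be the concatenation, for $p=1,\dots,n$, of the *stages* $(p-1,p-2,\dots,k_p)$.

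Let $E_q=\mathbb C^q$, with the standard inclusions, and let $E=E_n$. Let $X$ be the Bott–Samelson variety of this word. Its points are sequences of complete flags $G^0=E_\bullet,G^1,\dots,G^d$ in $E$ such that $G^t_a=G^{t-1}_a$ for $a\ne i_t$. It is a tower of $d$ $\mathbb P^1$-bundles, and $B$ acts on it. Define line bundles $\xi^t_a=G^t_a/G^t_{a-1}$.

For $a\le p$, let $F^p_a$ be the $a$-dimensional member of the flag reached after stage $p$. Then $F^p_p=E_p$, and
$$\begin{aligned}
F^p_a&=F^{p-1}_a, & C^p_a&=C^{p-1}_a &&(a<k_p),\\
F^p_a&\supset F^{p-1}_{a-1}, & C^p_a&=C^{p-1}_{a-1}\cup\{p\} &&(a\ge k_p).
\end{aligned}\tag{2}$$
So the bundle $F^p_a$ depends only on the set $C=C^p_a$, and we call it $F_C$. Put
$$W_p=F^p_{k_p},\qquad P_p=E_p/W_p,\qquad \mathcal P=\bigoplus_{p=1}^nP_p,\qquad \Theta=(\det\mathcal P)^{-1}.$$
Induction using (2) gives
$$W_b\subseteq F_C\quad\text{whenever } b\in C.\tag{3}$$
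The bundle $P_p$ has rank $h_p$ and is filtered by the lines $F^p_{a+1}/F^p_a$ with $k_p\le a<p$. Therefore
$$\mathcal P\text{ has a filtration with quotients }\xi^t_{i_t+1},\quad t=1,\dots,d.\tag{4}$$

Write $v_p\in E_p$ for the $p$-th column of $Y\in\mathfrak b$, and set
$$Z=\{(z,Y)\in X\times\mathfrak b:\ v_p\in W_p(z)\text{ for all }p\}.$$
This is a vector subbundle of $X\times\mathfrak b$ with quotient $\mathcal P$. If $Y$ is invertible, (3) forces $F_C=\operatorname{span}(v_b:b\in C)$. Conversely, these spans define a point $z(Y)\in X$. Thus $Y\mapsto(z(Y),Y)$ identifies $B$ with a dense open subset of $Z$. In particular, $z(B)$ is dense in $X$.

## 3. Vanishing and spanning

Say that a vector bundle has *order $e$* if it has a filtration whose quotients are tensor products of exactly $e$ of the line bundles $\xi^t_a$, with repetitions allowed. Each $F_C$ has order $1$. The next lemma is a sheaf version of the fact that divided differences lower degree.

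**Lemma 3.1.** *If $N$ has order $e<d$, then $H^i(X,\Theta\otimes N)=0$ for all $i$.*

*Proof.* By (4), $\Theta=\bigotimes_t(\xi^t_{i_t+1})^{-1}$. In this form the statement makes sense for any word, and we induct on its length.

Let $i=i_d$. The last projection $\rho$ in the tower is the bundle of lines in $V=G^{d-1}_{i+1}/G^{d-1}_{i-1}$. We have $\xi^d_i=\mathcal O(-1)$ and $\xi^d_{i+1}=\mathcal O(1)\otimes\det V$. All other $\xi^t_a$ come from the base. So we may assume
$$N=(\xi^d_i)^a\otimes(\xi^d_{i+1})^b\otimes\rho^*N',$$
where $a,b\ge0$ and $N'$ has order $e-a-b$.

Consider $(\xi^d_i)^a\otimes(\xi^d_{i+1})^{b-1}$. If $a=b$, all its direct images vanish. This covers the case $e=0$. If $a\ne b$, its only nonzero direct image, in degree $0$ or $1$, is
$$\operatorname{Sym}^{|a-b|-1}V\otimes(\det V)^{\min(a,b)},$$
which has order $a+b-1$. After tensoring with $N'$ the order is $e-1<d-1$. The projection formula and induction finish the proof. ∎

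A *quotient bundle* will mean a bundle $Q=E_q/F_C$, with $C$ admissible and $q\ge\max C$ (we allow $q>n$). Its *constant sections* are the images of vectors in $E_q$. By (3), for each $b\in C$ the inclusion $E_b\subseteq E_q$ induces a *basic map* $P_b\to Q$. Each $P_p$ is itself a quotient bundle.

Let $Q_s=A_s/U_s$, $s\in\Sigma$, be a finite family of quotient bundles, where $A_s$ is a trivial bundle and $U_s=F_{C_s}$. For $J\subseteq\Sigma$ write $Q_J=\bigotimes_{s\in J}Q_s$, and similarly for other families.

Choose $J\subseteq\Sigma$ and a function $b:J\to[n]$ with $b(s)\in C_s$ that takes each value $p$ exactly $h_p$ times. Antisymmetrization followed by basic maps gives
$$\det\mathcal P=\bigotimes_p\Lambda^{h_p}P_p\longrightarrow\bigotimes_{s\in J}P_{b(s)}\longrightarrow Q_J ,$$
which is a section of $\Theta\otimes Q_J$. Tensor it with constant sections of the $Q_s$ for $s\notin J$. We call the result a *standard section* of $\Theta\otimes Q_\Sigma$.

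**Theorem 3.2.** *We have $H^i(X,\Theta\otimes Q_\Sigma)=0$ for $i>0$, and $H^0(X,\Theta\otimes Q_\Sigma)$ is spanned by standard sections.*

*Proof.* **Step 1: vanishing.** The tensor product of the two-term complexes $[U_s\to A_s]$ resolves $Q_\Sigma$. It gives a spectral sequence
$$E_1^{-e,i}=\bigoplus_{|J|=e}H^i(X,\Theta\otimes U_J)\otimes A_{\Sigma\setminus J}\ \Longrightarrow\ H^{i-e}(X,\Theta\otimes Q_\Sigma).$$
By Lemma 3.1 and $\dim X=d$, a nonzero term has $i\le d\le e$. This proves the vanishing.

The only possible contribution to $H^0$ is $E_1^{-d,d}$. It has no outgoing differentials, so it surjects onto $H^0$. When $|\Sigma|=d$ it has no incoming differentials either, and
$$H^d(X,\Theta\otimes U_\Sigma)\cong H^0(X,\Theta\otimes Q_\Sigma).\tag{5}$$

These maps are natural in the two-term complexes. Apply naturality to $[0\to A_s]\to[U_s\to A_s]$ for $s\notin J$. It shows that the multiplication map
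$$\bigoplus_{|J|=d}H^0(X,\Theta\otimes Q_J)\otimes A_{\Sigma\setminus J}\to H^0(X,\Theta\otimes Q_\Sigma)$$
is onto. So we may assume $|\Sigma|=d$. We induct on $n$, the case $n=0$ being trivial.

**Step 2: the last stage.** Let $X'$ and $\Theta'$ be the objects attached to $([n-1],\prec)$, and let $\rho:X\to X'$ be the projection. Put
$$h=h_n,\quad W=W_n,\quad P=P_n,\quad W'=F^{n-1}_{k_n-1},\quad P'=E_n/W',\quad \xi=W/W'.$$
Then $\dim X'=d-h$ and $\Theta=\Theta'\otimes(\det P)^{-1}$.

The line $\xi\subset P'$ defines a morphism from $X$ to the $\mathbb P^h$-bundle $\mathbb P(P')$ over $X'$. This morphism is birational: where $W\not\subset E_{n-1}$, we have $F^n_a=F^{n-1}_{a-1}+W$ for all $a\ge k_n$. Both varieties are smooth and projective, so direct images of bundles pulled back from $\mathbb P(P')$ can be computed on $\mathbb P(P')$. Since $(\det P)^{-1}=\xi\otimes(\det P')^{-1}$, we get, for $e\ge0$,
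$$R\rho_*\big((\det P)^{-1}\otimes\xi^e\big)=\begin{cases}0&e<h,\\ \operatorname{Sym}^{e-h}P'\,[-h]&e\ge h.\end{cases}\tag{6}$$

Resolving $P^{\otimes h}$ by $[\xi\to P']^{\otimes h}$ shows that $(\det P)^{-1}\otimes P^{\otimes h}$ has one-dimensional cohomology, in degree $0$, on each fibre $\mathbb P^h$. The antisymmetrization $\mathrm{alt}:\det P\to P^{\otimes h}$ is a nonzero section on each fibre. Hence
$$\rho_*\big((\det P)^{-1}\otimes P^{\otimes h}\big)=\mathcal O_{X'}\cdot\mathrm{alt}.\tag{7}$$

**Step 3: exactly $h$ factors come from the last stage.** Write $\mathsf T(N)=H^d(X,\Theta\otimes N)$. This functor is right exact and kills sheaves supported on proper closed subsets. So it takes generically surjective maps to surjections.

Let $\Sigma_1=\{s:n\in C_s\}$ and $U'_s=F_{C_s\setminus\{n\}}$. The $U'_s$ come from $X'$. For $s\in\Sigma_1$ put $\xi_s=U_s/U_s'$. The natural map $\xi\to\xi_s$ is an isomorphism where $W\not\subset E_{n-1}$.

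Below, $J$ ranges over subsets of $\Sigma_1$. Filter $U_\Sigma$ by the subbundles $N_e=\sum_{|J|\le e}U_J\otimes U'_{\Sigma\setminus J}$. Then
$$N_e/N_{e-1}=\bigoplus_{|J|=e}\xi_J\otimes U'_{\Sigma\setminus J}.$$
The group $\mathsf T(\xi_J\otimes U'_{\Sigma\setminus J})$ is a quotient of $\mathsf T(\xi^e\otimes U'_{\Sigma\setminus J})$. By (6), the latter vanishes for $e<h$. For $e>h$ it equals
$$H^{d-h}\big(X',\Theta'\otimes\operatorname{Sym}^{e-h}P'\otimes U'_{\Sigma\setminus J}\big).$$
This is top cohomology on $X'$, so it is a quotient of
$$\operatorname{Sym}^{e-h}E_n\otimes H^{d-h}(X',\Theta'\otimes U'_{\Sigma\setminus J}).$$
That group vanishes by Lemma 3.1, because $|\Sigma\setminus J|=d-e<d-h$.

Thus $\mathsf T(N_e/N_{e-1})=0$ for $e\ne h$. By right exactness, $\mathsf T(N_h)\to\mathsf T(N_h/N_{h-1})$ is an isomorphism and $\mathsf T(N_h)\to\mathsf T(U_\Sigma)$ is onto. The composite
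$$\bigoplus_{|J|=h}W^{\otimes J}\otimes U'_{\Sigma\setminus J}\to N_h\to N_h/N_{h-1}$$
is generically surjective. So the groups $\mathsf T(W^{\otimes J}\otimes U'_{\Sigma\setminus J})$ with $|J|=h$ together surject onto $\mathsf T(U_\Sigma)$.

**Step 4: induction.** Put $Q'_s=A_s/U'_s$. By Step 3 and the naturality of (5), the map
$$\bigoplus_{|J|=h}H^0(X,\Theta\otimes P^{\otimes J}\otimes Q'_{\Sigma\setminus J})\to H^0(X,\Theta\otimes Q_\Sigma)$$
is onto. By (7), the summand indexed by $J$ is $\mathrm{alt}\otimes H^0(X',\Theta'\otimes Q'_{\Sigma\setminus J})$. By induction, the second factor is spanned by standard sections. Their images are standard sections with $b(s)=n$ for $s\in J$. ∎

## 4. Proof of Theorem A

Choose $\prec$ as in Lemma 2.1. Put
$$V_j=F_{D_j},\qquad L=\bigotimes_j\det V_j^*,\qquad T^r=H^0(X,L\otimes\Lambda^r\mathcal P^*).$$
Let $Q_j=E/V_j$, and let $\mathcal Q=\bigoplus_jQ_j$ have rank $q$. The determinant on $E$ identifies $L$ with $\det\mathcal Q$ when we forget the $B$-action. Hence
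$$L\otimes\Lambda^r\mathcal P^*\cong\Theta\otimes\Lambda^{d-r}\mathcal P\otimes\Lambda^q\mathcal Q .\tag{8}$$
Exterior powers are direct summands of tensor powers. So Theorem 3.2 gives
$$H^i(X,L\otimes\Lambda^r\mathcal P^*)=0\qquad(i>0).\tag{9}$$

### 4.1. Identification of $T^r$ with $\mathcal K^r_D$

For $Y\in B$, the vectors $\bigwedge_{b\in D_j}v_b$ trivialize the fibre of $L$ at $z(Y)$. The tangent space $\mathfrak b$ of $B$ at $Y$ surjects onto the fibre of $\mathcal P$. So an element of $T^r$ defines an $r$-form on $B$. This gives a $B$-equivariant map $\varepsilon:T^r\to\Omega^r(B)$. It is injective because $z(B)$ is dense.

**Proposition 4.1.** $\varepsilon(T^r)=\mathcal K^r_D$.

*Proof.* Call a map from $\mathcal P$ to a direct sum of quotient bundles *natural* if it is a linear combination, with constant coefficients, of basic maps between summands.

The bundle (8) is a summand of $\Theta\otimes\Lambda^{d+q-r}(\mathcal P\oplus\mathcal Q)$. The projection sends a section $\sigma$ to the map $\Lambda^r\mathcal P\to\det\mathcal Q$ given by $u\mapsto\sigma\wedge u$.

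If $r>q$, there are no standard sections, and both sides of the proposition vanish. Otherwise Theorem 3.2 shows that the sections $\sigma$ are spanned by
$$\Lambda^d\phi\wedge e_1\wedge\dots\wedge e_{q-r},\tag{10}$$
where $\phi:\mathcal P\to\mathcal P\oplus\mathcal Q$ is natural and the $e_i$ are constant sections. Indeed, the standard section built from basic maps $\phi_1,\dots,\phi_d$ projects in the exterior power to a scalar multiple of the coefficient of $t_1\cdots t_d$ in $\Lambda^d(\sum t_s\phi_s)$.

Write $\phi=(g,\psi)$. A basic map $P_b\to P_c$ is defined exactly when $b\le c$ and $b\preceq c$. This relation is a partial order, and admissible sets are order ideals for it. So the natural endomorphisms $g$ form a triangular algebra, and natural maps $\psi$ are closed under precomposition with this algebra.

Suppose the diagonal coefficients of $g$ are nonzero. Then $g^{-1}$ is natural, $\det g$ is a constant, and
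$$\Lambda^d(g,\psi)=\det g\cdot\Lambda^d(1,\psi g^{-1}).$$
Such $g$ are Zariski dense. Hence the sections (10) with $g=1$ already span.

Modulo the graph of $\psi$, an element $u\in\mathcal P$ is congruent to $-\psi u\in\mathcal Q$. Also, $\psi$ sends constant sections to constant sections. Therefore $T^r$ is the span of the maps
$$u_1\wedge\dots\wedge u_r\longmapsto \psi u_1\wedge\dots\wedge\psi u_r\wedge e_1\wedge\dots\wedge e_{q-r}\in\det\mathcal Q ,\tag{11}$$
where $\psi=(\psi_j)$ is natural and each $e_i$ is the image of a coordinate vector in one summand $Q_j$.

Expand in $\Lambda\mathcal Q=\bigotimes_j\Lambda Q_j$. A nonzero map (11) is then, up to sign, the exterior product over $j$ of maps of the same kind, $\Lambda^{r_j}\mathcal P\to\det Q_j$, built from $\psi_j$. Every such product occurs.

Finally, $\psi_j$ sends a matrix with columns $\dot v_b$ to $\sum_{b\in D_j}t_b\dot v_b$, for arbitrary constants $t_b$. Let the coordinate vectors used in $Q_j$ be those indexed by $[n]\setminus A$. Then the $j$-th factor gives the form
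$$\pm\frac1{r_j!}\sum_{b_1,\dots,b_{r_j}\in D_j}t_{b_1}\cdots t_{b_{r_j}}\,\Delta_A(D_j;b_1,\dots,b_{r_j}).$$
Since $\Delta_A$ is symmetric in the $b_i$, these forms span $\mathcal K^{r_j}_{D_j}$. ∎

### 4.2. The resolution

The subbundle $Z\subset X\times\mathfrak b$ is the zero scheme of the tautological section of $\mathcal P$, which is a regular section. Its Koszul complex, tensored with $L$, resolves $L|_Z$ by the pullbacks of the bundles $L\otimes\Lambda^r\mathcal P^*$. These have no higher cohomology, by (9). Taking global sections gives an exact complex
$$\cdots\to T^1\otimes R\to T^0\otimes R\to H^0(Z,L)\to0 .$$

Restriction to the dense open set $B\subset Z$ embeds $H^0(Z,L)$ in $\mathbb C[B]$, compatibly with the actions of $R$ and $B$. The image is generated by $\varepsilon(T^0)=\mathcal M_D$, so it is $I_D$.

The Koszul differential is contraction with the tautological section. Under $\varepsilon$ it becomes $\sum\iota_{ab}\otimes y_{ab}$. Its entries are linear forms, so the resolution is minimal. This proves part (2).

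### 4.3. The character

Choose presentations $D_j=C^{p_j}_{a_j}$, and put
$$\Gamma_p=\bar\pi_{p-1}\cdots\bar\pi_{k_p},\qquad \mu_p=\prod_{j:\,p_j=p}\omega_{a_j}.$$
By (9) and Proposition 4.1, $\operatorname{ch}\mathcal K_D$ is the equivariant Euler characteristic of $\sum_r\beta^r[L\otimes\Lambda^r\mathcal P^*]$. By (4), this class equals
$$[L]\prod_t\big(1+\beta[(\xi^t_{i_t+1})^*]\big).$$

Let $x_a$ stand for $(\xi^t_a)^*$ at level $t$ of the tower. Pushing forward along the $t$-th $\mathbb P^1$-bundle acts by $\pi_{i_t}$, as in the usual proof of Demazure's character formula. The factor $1+\beta x_{i_t+1}$ turns this operator into $\bar\pi_{i_t}$. Hence
$$\operatorname{ch}\mathcal K_D=\Gamma_1\mu_1\Gamma_2\mu_2\cdots\Gamma_n\mu_n(1).\tag{12}$$

**Lemma 4.2.** *Suppose $D$ is northwest and every column containing $i$ contains $i+1$. Then $s_iD$ is northwest, and $\operatorname{ch}\mathcal K_D=\bar\pi_i\operatorname{ch}\mathcal K_{s_iD}$.*

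*Proof.* In $s_iD$, row $i$ contains row $i+1$, so the northwest condition holds for this pair of rows. All other pairs keep their relative order.

Choose $\prec$ with $i+1\prec i$. Take $p_j=\max D_j$, which is never $i$. Put $k=k_i$ and $l=k_{i+1}$, so that $l\le k$.

For $s_iD$, use the order obtained by exchanging $i$ and $i+1$, and the same pairs $(p_j,a_j)$. The $\mu_p$ are unchanged, and $\mu_i=1$. The pair $(k_i,k_{i+1})$ becomes $(l,k+1)$, and the other $k_p$ are unchanged.

The braid relations give $\bar\pi_a(\bar\pi_i\cdots\bar\pi_l)=(\bar\pi_i\cdots\bar\pi_l)\bar\pi_{a+1}$ for $l\le a<i$. Therefore
$$(\bar\pi_{i-1}\cdots\bar\pi_k)(\bar\pi_i\cdots\bar\pi_l)=\bar\pi_i\,(\bar\pi_{i-1}\cdots\bar\pi_l)(\bar\pi_i\cdots\bar\pi_{k+1}).$$
Since $\bar\pi_i$ commutes with $\Gamma_p$ and $\mu_p$ for $p<i$, the lemma follows from (12). ∎

The space $\mathcal K_{[k]}$ is spanned by $y_{11}\cdots y_{kk}$, so $\operatorname{ch}\mathcal K_D$ satisfies (O1). In the situation of (O2), the northwest condition forces row $i$ to be empty, so Lemma 4.2 applies. Both moves preserve northwest diagrams. Hence $\operatorname{ch}\mathcal K_D=\mathscr G_D$, which is $\mathfrak G_w$ when $D=D(w)$.

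For skyline diagrams, Lemma 4.2 is the recursion defining $\mathfrak L_\alpha$, and $\operatorname{ch}\mathcal K_{D(\lambda)}=x^\lambda$ for partitions $\lambda$. This completes the proof of Theorem A. ∎

## 5. Two applications

**Corollary 5.1.** *Let $M$ be a generic $N\times n$ matrix. Let $(C_1,\dots,C_m)$ be a northwest diagram, and let $p_1\ge\dots\ge p_m\ge0$ satisfy $p_j+|C_j|\le N$. Let $I_j$ be the ideal of maximal minors of the submatrix of $M$ with rows $p_j+1,\dots,N$ and columns $C_j$.*

*Then $I_1\cdots I_m$ has a linear resolution. Its row-graded Betti numbers are the coefficients of*
$$\mathscr G_D(x_1,\dots,x_N,0,\dots,0)\Big/\prod_j\omega_{p_j},\qquad D_j=[p_j]\cup(N+C_j),$$
*where $\beta$ records homological degree.*

*Proof.* The diagram $D$ has $N+n$ rows and is northwest. In the resolution of Theorem A, keep only the multidegrees supported on the first $N$ rows. This operation is exact. It gives a linear free resolution of $I_D\cap R'$ over the polynomial ring $R'$ in the entries of those rows.

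Identify $M$ with the last $n$ columns of those rows. Then $I_D\cap R'$ is the extension of $I_1\cdots I_m$ to $R'$, multiplied by the monomial $\prod_j y_{11}\cdots y_{p_jp_j}$. ∎

The case where each $C_j$ is an initial interval gives, after transposition, the ideals of [BC]. If moreover all $p_j=0$, it gives those of [BBC].

Write $f\le g$ for coefficientwise inequality in $\mathbb Z[\beta,x]$. At $\beta=0$, part (2) below is the pattern containment theorem of Fink, Mészáros and St. Dizier [FMS, Theorem 1.2].

**Corollary 5.2.**

1. *If the columns of a northwest diagram $D$ are split into two diagrams $D'$ and $D''$, then $\mathscr G_D\le\mathscr G_{D'}\mathscr G_{D''}$.*
2. *Let $u\in S_{n-1}$ be the pattern obtained from $w\in S_n$ by deleting the entry $w(c)$. Let $x^\mu=\prod x_a$, the product over the boxes $(a,j)\in D(w)$ in row $c$ or column $w(c)$. Then*
$$\mathfrak G_w\ \ge\ x^\mu\,\mathfrak G_u(x_1,\dots,x_{c-1},x_{c+1},\dots,x_n).$$

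*Proof.* (1) Multiplication $\mathcal K_{D'}\otimes\mathcal K_{D''}\to\mathcal K_D$ is onto.

(2) Restrict forms to the matrices whose row $c$ and column $c$ vanish off the diagonal. This restriction preserves weights. Suppose $c\notin A$ and all $b_i\ne c$. If $c\notin C$, then $\Delta_A(C;b_1,\dots,b_r)$ is unchanged. If $c\in C$, then $\Delta_{A\cup c}(C;b_1,\dots,b_r)$ becomes $\pm y_{cc}\Delta_A(C\setminus c;b_1,\dots,b_r)$.

For the deleted column $C=D(w)_{w(c)}$, use the minor $\prod_{a\in C}y_{aa}$. The restriction of $\mathcal K_{D(w)}$ therefore contains $\mathcal K_{D(u)}$ times a monomial of weight $x^\mu$. Apply Theorem A. ∎

## 6. Proof of Theorem B

Fix $k$ and a second parameter $\gamma$, and put
$$\Phi=\omega_k\prod_{j>k}(1+\gamma x_j).$$
The cases $\gamma=0$ and $\gamma=\beta$ give $\omega_k$ and $\varphi_k$. We move $\Phi$ past a product of the operators $\bar\pi_i$, in the spirit of the Chevalley formula of Pittie and Ram [PR].

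Define $\bar\pi_v$ by any reduced word for $v\in S_n$. Then $\bar\pi_v\bar\pi_i$ equals $\bar\pi_{vs_i}$ if $v(i)<v(i+1)$, and $\bar\pi_v$ otherwise.

### 6.1. An operator identity

Call the values $1,\dots,k$ *low* and the other values *high*. A permutation $w$ is a *shuffle* if the low values and the high values each appear in increasing order in $w(1),\dots,w(n)$.

A *configuration* for a shuffle $w$ is a noncrossing set partition $\eta$ of the positions $[n]$ with the following property. In each block $a_1<\dots<a_r$ with $r\ge2$, the values $w(a_1),\dots,w(a_{r-1})$ are high and $w(a_r)$ is low.

Define $w_\eta$ by rotating the values in each block:
$$w_\eta(a_1)=w(a_r),\qquad w_\eta(a_{s+1})=w(a_s).$$
Give each position $a$ a letter and a weight:

| position $a$ | letter | $w(a)$ | weight |
|---|---|---|---|
| singleton | L | low | $x_a$ |
| singleton | H | high | $1+\gamma x_a$ |
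| opens a block | O | high | $x_a$ |
| middle of a block | M | high | $(\beta-\gamma)x_a$ |
| closes a block | C | low | $1+\beta x_a$ |

Let $\operatorname{wt}(\eta)$ be the product of the weights. The word of letters determines $\eta$: the letters O and C form balanced parentheses, and each M belongs to the innermost pair enclosing it.

**Proposition 6.1.** *For every shuffle $w$, we have the operator identity*
$$\Phi\,\bar\pi_w=\sum_\eta\bar\pi_{w_\eta}\operatorname{wt}(\eta).$$

*Proof.* For $w=\mathrm{id}$, the only configuration is $\mathrm L^k\mathrm H^{n-k}$, of weight $\Phi$. Every other shuffle has the form $ws_i$, where $w$ is a shorter shuffle with $w(i)$ low and $w(i+1)$ high. We multiply the identity for $w$ on the right by $\bar\pi_i$.

Write $x=x_i$ and $y=x_{i+1}$. Fix $\eta$, put $v=w_\eta$, and let $f$ be the product of the weights at $i$ and $i+1$. The other weights commute with $\bar\pi_i$. The Leibniz rule gives
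$$\bar\pi_v\,f\,\bar\pi_i=\bar\pi_v\bar\pi_i\,(s_if)+\bar\pi_v\,x(1+\beta y)\,(\partial_if).\tag{13}$$
There are six possibilities for the letters at $i$ and $i+1$.

| letters | $f$ | $\partial_if$ | $v$ at $i$ | first term | second term |
|---|---|---|---|---|---|
| LH | $x(1+\gamma y)$ | $1$ | ascent | HL | OC |
| CH | $(1+\beta x)(1+\gamma y)$ | $\beta-\gamma$ | ascent | HC | MC |
| LO | $xy$ | $0$ | ascent | OL | zero |
| LM | $(\beta-\gamma)xy$ | $0$ | ascent | ML | zero |
| CO | $(1+\beta x)y$ | $-1$ | descent | cancels | cancels |
| CM | $(\beta-\gamma)(1+\beta x)y$ | $\gamma-\beta$ | descent | cancels | cancels |

To check the fourth column, note which values $v$ assigns. At O it has a low value from a later position of $w$. At M and C it has a high value from an earlier position. In the case CM, the noncrossing condition puts the predecessor of $i+1$ in its block before the predecessor of $i$ in its block. Hence $v(i)>v(i+1)$.

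In the last two rows, $\bar\pi_v\bar\pi_i=\bar\pi_v$ and $s_if=-x(1+\beta y)\partial_if$. So the two terms of (13) cancel.

In the first four rows, each listed term is the term of a configuration for $ws_i$, obtained by replacing the two letters as shown. Its permutation is $vs_i$ for the first term and $v$ for the second, and the weights agree.

The pairs HL, OC, HC, MC, OL, ML are all the possibilities for a high position followed by a low one. Each replacement is reversible. So every configuration for $ws_i$ arises exactly once. ∎

### 6.2. The positive rule

The polynomial $\Phi$ commutes with $\bar\pi_i$ for $i\ne k$. By (1), it therefore suffices to expand $\Phi\mathfrak L_\alpha$ when
$$\alpha_1\ge\dots\ge\alpha_k\quad\text{and}\quad\alpha_{k+1}\ge\dots\ge\alpha_n .$$
Assume this. List the indices as $w(1),\dots,w(n)$ by decreasing value of $\alpha$, breaking ties in increasing order. Put $\lambda_a=\alpha_{w(a)}$. Then $w$ is a shuffle and $\mathfrak L_\alpha=\bar\pi_wx^\lambda$.

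A *plateau* is a maximal interval on which $\lambda$ is constant. Within a plateau, the low values of $w$ precede the high values. Call $\eta$ *reduced* if its word on every plateau has one of the forms
$$\mathrm L^a\,\mathrm C^b\,\mathrm H^c\qquad\text{or}\qquad \mathrm L^a\,\mathrm M^\epsilon\,\mathrm O^b\,\mathrm H^c\qquad(a,b,c\ge0,\ \epsilon\in\{0,1\}).$$

Now let $\gamma\in\{0,\beta\}$. For reduced $\eta$, define:

- $m(\eta)$, the number of letters M;
- $\mu(\eta)$, obtained from $\lambda$ by adding $1$ at each position labelled L, M or O;
- $T(\eta)$, the set consisting of the last position of weight $1+\beta x_a$ in each plateau that has such a position.

Write $\mathbf 1_T$ for the indicator vector of a set $T$.

**Theorem 6.2.** *For $\gamma\in\{0,\beta\}$,*
$$\Phi\,\mathfrak L_\alpha=\sum_{\eta\text{ reduced}}\ \sum_{T\subseteq T(\eta)}(\beta-\gamma)^{m(\eta)}\beta^{|T|}\ \bar\pi_{w_\eta}\mathfrak L_{\mu(\eta)+\mathbf 1_T}.$$

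By (1), each $\bar\pi_{w_\eta}\mathfrak L_{\mu(\eta)+\mathbf 1_T}$ is a single Lascoux polynomial. So this proves Theorem B.

*Proof.* By Proposition 6.1,
$$\Phi\mathfrak L_\alpha=\sum_\eta\bar\pi_{w_\eta}\big(\operatorname{wt}(\eta)x^\lambda\big).$$
Call $i$ a *tie* if $\lambda_i=\lambda_{i+1}$. We first show that only reduced configurations contribute.

*Terms that vanish.* Suppose the letters at positions $i,i+1$ of a tie are CL, CO or CM, or that $\gamma=\beta$ and they are HO. Then $w_\eta$ has a descent at $i$, so $\bar\pi_{w_\eta}=\bar\pi_{w_\eta}\bar\pi_i$. Also, $\operatorname{wt}(\eta)x^\lambda$ is $(1+\beta x_i)x_{i+1}$ times an $s_i$-invariant polynomial. Since $\bar\pi_i\big((1+\beta x_i)x_{i+1}\big)=0$, the term vanishes.

If $\gamma=\beta$, terms containing M also vanish, and all remaining configurations are reduced.

*Cancellation when $\gamma=0$.* Call a tie *bad* if its letters are HO, OM, HM or MM. At the last bad tie $i$, exchange
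$$\mathrm{HO}\leftrightarrow\mathrm{OM},\qquad \mathrm{HM}\leftrightarrow\mathrm{MM}.$$
This adds $i$ to the block of $i+1$, or removes it. The letter at $i+1$ stays in $\{\mathrm O,\mathrm M\}$. Both before and after the exchange, $i+1$ is therefore bad exactly when it is a tie and the letter at $i+2$ is M. So the last bad tie is unchanged, and the exchange is an involution.

Let $\eta$ have H at $i$, and let $\eta'$ be its partner. Then $w_\eta=w_{\eta'}s_i$, and $w_{\eta'}$ has an ascent at $i$. For some $s_i$-invariant polynomial $F$,
$$\operatorname{wt}(\eta)x^\lambda=x_{i+1}F,\qquad \operatorname{wt}(\eta')x^\lambda=\beta x_ix_{i+1}F .$$
Since $\bar\pi_i(x_{i+1})=-\beta x_ix_{i+1}$, the two terms cancel. The configurations with no bad tie, and no CL, CO or CM at a tie, are exactly the reduced ones.

*The reduced terms.* Let $\eta$ be reduced. In each plateau, the letters L, M, O form an initial segment. The positions of weight $1+\beta x_a$, if any, form an interval $[s,t]$ immediately after that segment.

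Thus $\mu(\eta)$ is a partition and is constant on each such interval. It remains a partition after adding $1$ at any set of the left endpoints $s$.

Iterating $\bar\pi_a(1+\beta x_a)=(1+\beta x_a)(1+\beta x_{a+1})$ gives
$$\prod_{a=s}^t(1+\beta x_a)=1+\beta\,\bar\pi_{t-1}\cdots\bar\pi_s(x_s).$$
The intervals are disjoint, and these operators commute with $x^{\mu(\eta)}$. By (1), they move the added box from position $s$ to position $t$. Hence
$$\operatorname{wt}(\eta)x^\lambda=(\beta-\gamma)^{m(\eta)}\sum_{T\subseteq T(\eta)}\beta^{|T|}\,\mathfrak L_{\mu(\eta)+\mathbf 1_T}.$$
Applying $\bar\pi_{w_\eta}$ and summing proves the theorem. ∎

**Example.** Take $k=1$ and $\alpha=(0,1,1)$, so that $w=231$. The reduced configurations are HHL and OHC, with $w_\eta=231$ and $132$ respectively. The rule gives
$$\begin{aligned}
x_1\mathfrak L_{011}&=\mathfrak L_{111}+\mathfrak L_{201}+\beta\mathfrak L_{211},\\
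x_1(1+\beta x_2)(1+\beta x_3)\mathfrak L_{011}&=\mathfrak L_{111}+\mathfrak L_{201}+\beta(\mathfrak L_{112}+\mathfrak L_{202}+\mathfrak L_{211})+\beta^2\mathfrak L_{212}.
\end{aligned}$$

**Proof of Corollary C.** The statement about $\varphi_k$ at $\beta=-1$ gives [SS, Conjecture 1.5]. By [SS, Proposition 4.4], that conjecture implies [SS, Conjecture 1.4], the positivity statement for all %-avoiding diagrams and all double Schubert polynomials.

Part (2) holds because $x^\lambda$ is a product of monomials $\omega_k$. For part (3), $\mathscr G_D$ is obtained from $1$ by applying operators $\bar\pi_i$ and multiplying by monomials $\omega_k$. Both operations preserve Lascoux positivity. ∎

## References

- [BBC] A. Berget, W. Bruns, A. Conca, *Ideals generated by superstandard tableaux*, arXiv:1304.7039.
- [BC] W. Bruns, A. Conca, *Products of Borel fixed ideals of maximal minors*, arXiv:1601.03987.
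- [FMS] A. Fink, K. Mészáros, A. St. Dizier, *Zero-one Schubert polynomials*, arXiv:1903.10332.
- [H] R. Hodges, *Counterexamples to the Reiner–Shimozono conjecture and the failure of Schubert filtrations*, arXiv:2609.28169.
- [KM] A. Knutson, E. Miller, *Subword complexes in Coxeter groups*, Adv. Math. 184 (2004).
- [KP] W. Kraśkiewicz, P. Pragacz, *Schubert functors and Schubert polynomials*, European J. Combin. 25 (2004).
- [M1] P. Magyar, *Borel–Weil theorem for configuration varieties and Schur modules*, Adv. Math. 134 (1998).
- [M2] P. Magyar, *Schubert polynomials and Bott–Samelson varieties*, Comment. Math. Helv. 73 (1998).
- [Ma] O. Mathieu, *Filtrations of B-modules*, Duke Math. J. 59 (1989).
- [MPS] C. Monical, O. Pechenik, T. Scrimshaw, *Crystal structures for symmetric Grothendieck polynomials*, arXiv:1807.03294.
- [MSS] K. Mészáros, L. Setiabrata, A. St. Dizier, *An orthodontia formula for Grothendieck polynomials*, arXiv:2011.13855.
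- [NW] K.-H. Nguyen-Dang, Z. Wang, *Chern flow and Chern moment algebras*, arXiv:2609.02850.
- [OY] G. Orelowitz, T. Yu, *Lascoux expansion of the product of a Lascoux and a stable Grothendieck*, arXiv:2312.01647.
- [P] P. Polo, *Variétés de Schubert et excellentes filtrations*, Astérisque 173–174 (1989).
- [PR] H. Pittie, A. Ram, *A Pieri–Chevalley formula in the K-theory of a G/B-bundle*, Electron. Res. Announc. Amer. Math. Soc. 5 (1999).
- [PS] O. Pechenik, T. Scrimshaw, *K-theoretic crystals for set-valued tableaux of rectangular shapes*, arXiv:1904.09674.
- [RS] V. Reiner, M. Shimozono, *Percentage-avoiding, northwest shapes and peelable tableaux*, J. Combin. Theory Ser. A 82 (1998).
- [SS] L. Setiabrata, A. St. Dizier, *Double orthodontia formulas and Lascoux positivity*, arXiv:2410.08038.
- [SY] M. Shimozono, T. Yu, *Grothendieck-to-Lascoux expansions*, Trans. Amer. Math. Soc. 376 (2023).
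- [W] J. Weyman, *Cohomology of Vector Bundles and Syzygies*, Cambridge University Press, 2003.
- [Y] T. Yu, *Set-valued tableaux rule for Lascoux polynomials*, arXiv:2110.00164.
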